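\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\reg}[1]{{#1}_{\sf reg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\chor}{{\sf c_{hor}}}
\newcommand{\chern}{{\sf c_1}}

\title{Symplectic toric stratified spaces via Liouville forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wolbert's classification of symplectic toric stratified spaces with isolated singularities. Such a space is determined by its regular part, and a symplectic toric manifold extends over a singularity exactly when it carries a suitable Liouville form nearby. Computing the obstruction to this form reduces the problem to the smooth case, treated by Karshon and Lerman. No classification of symplectic cones or contact manifolds is needed.
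\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Delzant showed in 1988 that a compact connected symplectic toric manifold is determined by its moment polytope \cite{Delzant}. Two extensions of his theorem concern us. Burns, Guillemin, and Lerman \cite{BGL} kept compactness and allowed isolated singularities modeled on symplectic cones. Karshon and Lerman \cite{KL} kept smoothness and gave up compactness. They replace the polytope by the {\em orbital moment map} $\psi:W\to\fg^*$, the map induced by the moment map on the orbit space $W$. The manifolds over a fixed $\psi$ are then distinguished by a Chern class and a horizontal class, both of degree two.

Wolbert \cite{Wolbert} combined the two extensions. Let $G$ be a torus with Lie algebra $\fg$ and integral lattice $\Z_G$, and write $\reg{W}$ for the complement of the singularities of a stratified space $W$. With the terminology recalled in Section \ref{s:stss}, his main theorem reads as follows.

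\begin{thm}[Wolbert]\label{t:main}
Let $\psi:W\to\fg^*$ be a stratified unimodular local embedding. The Chern and horizontal classes of the regular part give a bijection, natural under restriction to open subsets of $W$, from the isomorphism classes of symplectic toric stratified spaces with isolated singularities over $\psi$ onto the subgroup
\[
\Cc=\{(c,h)\mid h+\langle\psi(w),c\rangle\text{ vanishes on the link of every singularity }w\}
\]
of $H^2(\reg{W},\Z_G\times\R)$. Moreover:
\begin{itemize}
\item For $\dim G\neq3$, $\Cc$ is all of $H^2(\reg{W},\Z_G\times\R)$.
\item For $\dim G=3$, there is an exact sequence $0\to H^2(W,\R)\to\Cc\to H^2(\reg{W},\Z_G)\to0$.
\end{itemize}
\end{thm}

The proof in \cite{Wolbert} begins by classifying symplectic toric cones. It introduces two stacks of principal bundles, adapts the cutting functor of \cite{KL} to each, and shows that both functors are equivalences. It also uses local normal forms for contact toric manifolds and, to identify the links, Lerman's classification \cite{LermanCTM}.

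We avoid all of this by working on the regular part $M$ itself. Near a singularity $w$, we ask for an invariant primitive of the symplectic form whose Liouville vector field lifts the radial vector field centered at $\psi(w)$. Given such a primitive, its flow exhibits $M$ as a cone near $w$, so no cone has to be constructed separately. Such primitives always exist locally, and a partition of unity shows that the obstruction to patching them is $h+\langle\psi(w),c\rangle$. What remains is the topology of the links, which we find by lifting great circles. Apart from textbook facts, our one input is the smooth classification of Karshon and Lerman (Theorem \ref{t:KL}), on which \cite{Wolbert} also rests. No result of \cite{Wolbert} is used.

Several ideas are borrowed. The definitions, the plan of restricting to the regular part, the equation defining $\Cc$, and the Mayer--Vietoris description of $H^2(W,\R)$ are Wolbert's. Extension of isomorphisms over singular points appears in \cite{BGL} and \cite{Wolbert}. Recognizing a cone by a Liouville flow is standard, and lifts of radial vector fields are familiar in four-dimensional toric geometry; see \cite{Symington}. Lemma \ref{l:links} is a form of the convexity theorem of Banyaga--Molino and Lerman (see \cite{LermanConvexity}). Lerman's proof also uses geodesics in the orbit space; we give a short one adapted to the toric case.

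Sections \ref{s:KL} and \ref{s:stss} recall the smooth classification and the singular spaces. Section \ref{s:liouville} treats Liouville forms, Section \ref{s:links} treats links, and Section \ref{s:cc} deduces Theorem \ref{t:main}.
\\

\noindent{\bf Notation and Conventions:} We put $n=\dim G$ and $\Z_G=\ker(\exp:\fg\to G)$. The vector field generated by $\xi\in\fg$ on a $G$-manifold $M$ is $\xi_M$, and moment maps satisfy $d\langle\mu,\xi\rangle=-\omega(\xi_M,\cdot)$. We fix an inner product on $\fg^*$, with unit sphere $S$. The interior of a manifold with corners $W$ is written $\mathring{W}$; its inclusion in $W$ is a homotopy equivalence. Cohomology is singular cohomology, computed by differential forms on manifolds with corners when the coefficients are real. For $a\in\fg^*$ and a class $c$ with coefficients in $\Z_G$, the real class $\langle a,c\rangle$ is obtained by applying $a$ to the coefficients. No space is assumed connected, and there may be infinitely many singularities.

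\section{Symplectic toric manifolds}\label{s:KL}

This section states the result of \cite{KL} that we need and records the standard local model.

\begin{defn}
A smooth map $\psi:W\to\fg^*$ on a manifold with corners is a {\sf unimodular local embedding} if every $y\in W$ has a neighborhood that $\psi$ maps diffeomorphically onto a neighborhood of $\psi(y)$ in a cone
\begin{equation}\label{eq:cone}
\{\eta\in\fg^*\mid\langle\eta-\psi(y),v_j\rangle\geq0\text{ for }1\leq j\leq k\},
\end{equation}
where $v_1,\dots,v_k$ is part of a basis of $\Z_G$.

A {\sf symplectic toric manifold} is a symplectic $2n$-manifold $(M,\omega)$ with a $G$-action, effective on each component, and a moment map $\mu$. It is {\sf over $\psi$} if it comes with a smooth map $\pi:M\to W$ that identifies $M/G$ with $W$ as manifolds with corners and satisfies $\mu=\psi\circ\pi$. An {\sf isomorphism} is an equivariant symplectomorphism covering the identity of $W$.
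\end{defn}

We write $M|_U=\pi^{-1}(U)$ for open $U\subset W$. The map $\pi$ is proper, and the invariant smooth functions on $M|_U$ are the pullbacks of smooth functions on $U$. Over $\mathring{W}$, the map $\pi$ is a principal $G$-bundle. In particular $\pi^*$ is injective on differential forms.

\begin{defn}
Let $M$ be a symplectic toric manifold over $\psi$, and let $A$ be a connection on $M|_{\mathring{W}}$. The forms $dA$ and $\omega-d\langle\mu,A\rangle$ are invariant and horizontal, so over $\mathring{W}$ we may write
\begin{equation}\label{eq:classes}
dA=\pi^*F,\qquad\omega=d\langle\mu,A\rangle+\pi^*\kappa.
\end{equation}
The {\sf Chern class} $\chern(M)\in H^2(W,\Z_G)$ is the class whose restriction to $\mathring{W}$ is the Chern class of this bundle, with the sign for which its image in $H^2(\mathring{W},\fg)$ is $[F]$. The {\sf horizontal class} $\chor(M)\in H^2(W,\R)$ is the class whose restriction to $\mathring{W}$ is $[\kappa]$.
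\end{defn}

Both classes are independent of $A$ and commute with restriction to open sets.

\begin{thm}[Theorem 1.3 and Section 5, \cite{KL}]\label{t:KL}
For a unimodular local embedding $\psi:W\to\fg^*$, the map $(\chern,\chor)$ is a bijection from the isomorphism classes of symplectic toric manifolds over $\psi$ onto $H^2(W,\Z_G)\times H^2(W,\R)$.
\end{thm}

In \cite{KL} the two classes are read from a principal bundle over $W$ that agrees with $M$ over $\mathring{W}$, so they are the classes defined above.

\begin{ex}\label{ex:model}
Fix $a\in\fg^*$, a basis $v_1,\dots,v_n$ of $\Z_G$, and $0\leq k\leq n$. On $\C^k\times(\R\times\R/\Z)^{n-k}$ use the coordinates $z_j=\sqrt{x_j}\,e^{2\pi\sqrt{-1}\theta_j}$ for $j\leq k$ and $(x_j,\theta_j)$ for $j>k$. Let $v_j$ act by $\partial/\partial\theta_j$, and put
\[
\lambda=\sum_{j=1}^nx_j\,d\theta_j,\qquad\omega=d\lambda,\qquad\langle\mu-a,v_j\rangle=x_j.
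\]
The form $\lambda$ is smooth, since $2\pi x_j\,d\theta_j=\operatorname{Im}(\bar z_j\,dz_j)$ for $j\leq k$. This is the standard symplectic toric manifold over the cone $\{\eta\mid\langle\eta-a,v_j\rangle\geq0\text{ for }j\leq k\}$, and it satisfies $\lambda(\xi_M)=\langle\mu-a,\xi\rangle$. By Theorem \ref{t:KL}, it restricts to the only symplectic toric manifold, up to isomorphism, over each convex open subset of this cone.
\end{ex}

\section{Stratified spaces with isolated singularities}\label{s:stss}

We next recall the definitions of \cite[Sections 7 and 8]{Wolbert} and choose coordinates near each singularity of the base.

\begin{defn}
For a compact manifold $L$, the {\sf open cone} $c(L)$ is $L\times\R$ together with a vertex $*$, whose basic neighborhoods are the sets $\{*\}\cup(L\times(-\infty,T))$.

A {\sf stratified space with isolated singularities} is a paracompact Hausdorff space $X$ with an open dense subset $\reg{X}$ that is a manifold. Each remaining point, called a {\sf singularity}, must have a {\sf conical chart}: a homeomorphism from a neighborhood onto an open subset of some $c(L)$, which sends the singularity to $*$ and is a diffeomorphism elsewhere. We call $L$ the {\sf link}. The space is {\sf cornered} if $\reg{X}$ and the links are allowed to have corners.
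\end{defn}

\begin{defn}
A {\sf singular symplectic toric cone} is a stratified space $Z$ with a single singularity $*$, commuting continuous actions of $G$ and $\R$ fixing $*$, and a continuous map $\nu:Z\to\fg^*$, such that
\begin{itemize}
\item $\reg{Z}$ is a symplectic toric manifold with moment map $\nu$;
\item $\R$ acts on $\reg{Z}$ smoothly, freely, and properly with compact quotient, and $t\in\R$ multiplies both the symplectic form and $\nu$ by $e^t$; and
\item each neighborhood of $*$ contains an open subset of $\reg{Z}$ that meets all $\R$-orbits of $\reg{Z}$ and is mapped into itself by all $t\leq0$.
\end{itemize}
\end{defn}

\begin{defn}
Let $W$ be a cornered stratified space with isolated singularities. A continuous map $\psi:W\to\fg^*$ is a {\sf stratified unimodular local embedding} if it is a unimodular local embedding on $\reg{W}$ and every singularity $w$ has a conical chart in which $\psi=\psi(w)+\phi$. Here $\phi:L\times\R\to\fg^*$ is a unimodular local embedding with $\phi(l,t)=e^t\phi(l,0)$.

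A {\sf symplectic toric stratified space over $\psi$} is a stratified space with isolated singularities $X$, with a continuous $G$-action fixing the singularities and a map $\pi:X\to W$, such that
\begin{itemize}
\item $\pi$ induces a homeomorphism $X/G\to W$ matching the singularities;
\item $\reg{X}$ is a symplectic toric manifold over $\psi|_{\reg{W}}$; and
\item each singularity $x$ has an invariant neighborhood that is equivariantly homeomorphic to a neighborhood of $*$ in a singular symplectic toric cone, by a map that sends $x$ to $*$, is a symplectomorphism elsewhere, and pulls $\nu$ back to $\psi\circ\pi-\psi(\pi(x))$.
\end{itemize}
An {\sf isomorphism} is an equivariant homeomorphism over $W$ that is a symplectomorphism between the regular parts.
\end{defn}

From now on we fix a stratified unimodular local embedding $\psi:W\to\fg^*$.

\begin{lemma}\label{l:polar}
Let $w$ be a singularity with link $L_w$, and put $a=\psi(w)$. Then $w$ has a conical chart $U_w=\{w\}\cup N_w$, with $N_w=L_w\times(-\infty,T_w)$, in which
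\[
\psi(l,t)=a+e^tf_w(l),\qquad f_w:L_w\to S.
\]
At every $y=(l,t)\in N_w$, the cone \eqref{eq:cone} equals $a+C$, where $C=\{\eta\mid\langle\eta,v_j\rangle\geq0\text{ for }j\leq k\}$. Furthermore, $f_w$ identifies a neighborhood of $l$ with an open subset of $C\cap S$.
\end{lemma}

\begin{proof}
The map $\phi$ has no zeros, since otherwise it would be constant on a line $\{l\}\times\R$. Replacing $t$ by $t+\log|\phi(l,0)|$ and shrinking the chart gives the formula for $\psi$.

For small $|s|$, the point $\psi(l,t+s)$ lies in the cone \eqref{eq:cone}. Thus $(e^s-1)\langle\psi(y)-a,v_j\rangle\geq0$ for both signs of $s$. Hence $\langle\psi(y)-a,v_j\rangle=0$, and the cone is $a+C$. The last assertion follows because $\psi-a$ is $f_w\times\mathrm{id}$ in the polar coordinates $S\times\R\cong\fg^*\setminus\{0\}$.
\end{proof}

We may decrease $T_w$ whenever convenient. This does not change the cohomology of $N_w$, which is that of $L_w$; thus ``vanishes on the link'' in Theorem \ref{t:main} means ``vanishes on $N_w$.'' The singularities form a closed discrete subset of a paracompact Hausdorff space, so we may and do take the $U_w$ pairwise disjoint.

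\section{Liouville forms near a singularity}\label{s:liouville}

In this section, $M$ is a symplectic toric manifold over $\psi|_{\reg{W}}$. We decide when $M$ extends over the singularities, first in terms of a one-form and then in terms of characteristic classes.

\begin{defn}
A {\sf Liouville form centered at $a\in\fg^*$}, on an invariant open subset of $M$, is an invariant one-form $\lambda$ with $d\lambda=\omega$ and
\begin{equation}\label{eq:centered}
\lambda(\xi_M)=\langle\mu-a,\xi\rangle\quad\text{for all }\xi\in\fg.
\end{equation}
\end{defn}

If $\lambda=\iota_\Xi\omega$, then $\mathcal{L}_\Xi\omega=d\lambda$ and $\Xi\langle\mu,\xi\rangle=\omega(\Xi,\xi_M)=\lambda(\xi_M)$. So Liouville forms centered at $a$ correspond to invariant vector fields $\Xi$ with
\begin{equation}\label{eq:field}
\mathcal{L}_\Xi\omega=\omega,\qquad\Xi\mu=\mu-a.
\end{equation}

\begin{prop}\label{p:extend}
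The manifold $M$ is the regular part of a symplectic toric stratified space over $\psi$ if and only if, for every singularity $w$ and sufficiently negative $T_w$, there is a Liouville form on $M|_{N_w}$ centered at $\psi(w)$. The stratified space is then determined by $M$ up to isomorphism.
\end{prop}

\begin{proof}
Suppose $M=\reg{X}$. The orbit map $\pi:X\to W$ is closed because $G$ is compact, and its fiber over a singularity $w$ is a single point. So the preimages of the neighborhoods of $w$ form a neighborhood basis of that point. It follows that any isomorphism $\reg{X}\to\reg{X}'$ extends to an isomorphism $X\to X'$, which proves uniqueness. Also, the generator of the $\R$-action on the model cone satisfies \eqref{eq:field} with $a=\psi(w)$, which proves necessity.

Conversely, fix $w$, put $a=\psi(w)$, and let $\Xi$ be an invariant vector field on $M|_{N_w}$ satisfying \eqref{eq:field}. The function
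\[
t\circ\pi=\log|\mu-a|:M|_{N_w}\to(-\infty,T_w)
\]
is proper, because $\pi$ is proper and $L_w$ is compact. Its derivative along $\Xi$ is $1$. Hence a level set $B$ is a compact $G$-manifold, and the flow of $\Xi$ gives an equivariant diffeomorphism
\[
M|_{N_w}\cong B\times(-\infty,T_w)
\]
under which $t\circ\pi=t$ and $\Xi=\partial/\partial t$. By \eqref{eq:field}, both $e^{-t}\omega$ and $e^{-t}(\mu-a)$ are invariant under translation in $t$. So $\omega$ and $\nu=\mu-a$ extend to $B\times\R$, where translation by $t$ multiplies them by $e^t$. With $\nu(*)=0$, this makes $c(B)$ a singular symplectic toric cone.

Now form $X$ by adding to $M$ one fixed point over each singularity of $W$. Give it the topology generated by the open subsets of $M$ and the preimages of open subsets of $W$. Then $\pi^{-1}(U_w)$ is homeomorphic to the neighborhood $\{*\}\cup(B\times(-\infty,T_w))$ in $c(B)$, since in both spaces the sets $\{t<T\}$, together with the added point, form a neighborhood basis of that point. So the action is continuous and $X$ has the required local models. The map $\pi$ is continuous and open and its fibers are the orbits, so $X/G\cong W$. The space $X$ is Hausdorff because $M$ and $W$ are. It is paracompact because $\pi$ is a closed map with compact fibers onto a paracompact space.
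\end{proof}

\begin{prop}\label{p:obstruction}
Let $w$ be a singularity and put $a=\psi(w)$. There is a Liouville form on $M|_{N_w}$ centered at $a$ if and only if $\chor(M)+\langle a,\chern(M)\rangle$ vanishes on $N_w$.
\end{prop}

\begin{proof}
We work over $N_w$ throughout. Suppose first that
\begin{equation}\label{eq:almost}
\omega=d\lambda+\pi^*\beta,
\end{equation}
where $\lambda$ is invariant and satisfies \eqref{eq:centered}. Over the interior, $\lambda-\langle\mu-a,A\rangle$ is invariant and horizontal, so it equals $\pi^*\gamma$ for some one-form $\gamma$. Therefore
\[
\omega=d\langle\mu,A\rangle+\pi^*(\beta-\langle a,F\rangle+d\gamma).
\]
Comparing with \eqref{eq:classes} gives
\begin{equation}\label{eq:obstruction}
[\beta]=\chor(M)+\langle a,\chern(M)\rangle\quad\text{in }H^2(N_w,\R).
\end{equation}
The case $\beta=0$ proves necessity.

For sufficiency, we construct a pair $(\lambda,\beta)$ as in \eqref{eq:almost}. By Lemma \ref{l:polar} and Example \ref{ex:model}, $N_w$ has an open cover $\{V_i\}$ such that each $M|_{V_i}$ carries a Liouville form $\lambda_i$ centered at $a$. A difference $\lambda_j-\lambda_i$ is closed and vanishes along orbits. On an invariant tubular neighborhood of an orbit, it is therefore the differential of a function. This function is constant along orbits, so it descends to a smooth function on the base. Since $\pi^*$ is injective, the differentials of these local functions patch, and $\lambda_j-\lambda_i=\pi^*\gamma_{ji}$ for a one-form $\gamma_{ji}$ on $V_i\cap V_j$.

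Choose a partition of unity $\{\rho_i\}$ subordinate to the cover, and put $\lambda=\sum_i(\rho_i\circ\pi)\lambda_i$. This form is invariant and satisfies \eqref{eq:centered}. Over $V_j$ we have
\[
\omega-d\lambda=d(\lambda_j-\lambda)=\pi^*d\Big(\sum_i\rho_i\gamma_{ji}\Big).
\]
So \eqref{eq:almost} holds for a closed two-form $\beta$ on $N_w$. If the class \eqref{eq:obstruction} vanishes, then $\beta=d\alpha$ for some $\alpha$, and $\lambda+\pi^*\alpha$ is a Liouville form centered at $a$.
\end{proof}

\section{The topology of the links}\label{s:links}

The rest of the argument concerns $W$ alone. We first determine its links.

\begin{lemma}\label{l:links}
Suppose $n\geq3$. Each component $L$ of a link $L_w$ is either homeomorphic to a closed disc or mapped diffeomorphically onto $S$ by $f=f_w$.
\end{lemma}

\begin{proof}
Cover $L$ by finitely many of the neighborhoods given by Lemma \ref{l:polar}, and call the corresponding hyperplanes $\langle\cdot,v_j\rangle=0$ {\em walls}. Since $f(L)$ has interior points in $S$, we may choose $p\in L$ so that $o=f(p)$ lies on no wall. Then $\pm o\notin f(\partial L)$, and every great circle through $o$ is transverse to every wall.

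The equator $E=S\cap o^\perp$ is connected, as $n\geq3$. For $u\in E$, put $g_u(s)=o\cos s+u\sin s$. Since $L$ is compact and $f$ is a local diffeomorphism on $\mathring{L}$, the path $g_u$ lifts to a path $\tilde g_u$ that starts at $p$ and continues until the first time $\ell(u)\in(0,\infty]$ at which it reaches $\partial L$. Before that time, the lift depends continuously on $u$. Near the stopping point, $\ell(u)$ is the first zero of finitely many functions $s\mapsto\langle g_u(s),v_j\rangle$, and these have only simple zeros. Hence $\ell$ is continuous, and $\tilde g_u(s)$ is continuous in $(u,s)$ for $0\leq s\leq\ell(u)$.

Since $g_u(\pi)=-o$, the function $\ell$ never takes the value $\pi$. So either $\ell<\pi$ on all of $E$, or $\ell>\pi$ on all of $E$. The set
\[
D=\{g_u(s)\mid u\in E,\ 0\leq s\leq\min(\ell(u),\pi)\}
\]
is a closed disc in the first case and is $S$ in the second. The formula $\sigma(g_u(s))=\tilde g_u(s)$ defines a continuous section $\sigma:D\to L$ of $f$. In the second case it is well defined at $-o$, because $u\mapsto\tilde g_u(\pi)$ maps the connected set $E$ continuously into the discrete set $f^{-1}(-o)$.

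The set $\sigma(D)\cap\mathring{L}$ is closed in $\mathring{L}$, since $D$ is compact. It is also open, being the image of the interior of $D$ under a section of a local diffeomorphism. As $\mathring{L}$ is connected and dense in $L$, we conclude that $\sigma(D)=L$. Thus $f:L\to D$ is a homeomorphism, and it is a diffeomorphism when $D=S$.
\end{proof}

\begin{lemma}\label{l:three}
Suppose $n=3$, and let $N=\coprod_wN_w$. Then the restriction maps form an exact sequence
\[
0\to H^2(W,\R)\to H^2(\reg{W},\R)\xrightarrow{\ r\ }H^2(N,\R)\to0.
\]
\end{lemma}

\begin{proof}
Each $U_w$ is contractible, and $H^1(N,\R)=0$ by Lemma \ref{l:links}. So the Mayer--Vietoris sequence of the cover of $W$ by $\reg{W}$ and $\coprod_wU_w$ identifies $H^2(W,\R)$ with $\ker r$.

To see that $r$ is onto, let $N'\subset N$ be the union of the components coming from spherical components of links. The other components of $N$ are contractible, so $H^2(N,\R)=H^2(N',\R)$. Each component of $N'$ lies in the interior $Y_0$ of $\reg{W}$, and $\psi$ maps it diffeomorphically onto a punctured ball. Fill each puncture with a point of its own. This turns $Y_0$ into a Hausdorff three-manifold $Y$ without boundary, and $\psi$ extends to a local diffeomorphism $Y\to\fg^*$. No component of $Y$ is compact, since its image would be both compact and open. Hence $H^3(Y,\R)=0$. The Mayer--Vietoris sequence of the cover of $Y$ by $Y_0$ and the filled balls now shows that $H^2(Y_0,\R)\to H^2(N',\R)$ is onto. Since $H^2(\reg{W},\R)=H^2(Y_0,\R)$, so is $r$.
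\end{proof}

\section{Characteristic classes and the classification}\label{s:cc}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Propositions \ref{p:extend} and \ref{p:obstruction}, the map $X\mapsto\reg{X}$ is a bijection from the isomorphism classes of symplectic toric stratified spaces over $\psi$ onto the isomorphism classes of those symplectic toric manifolds $M$ over $\psi|_{\reg{W}}$ with $(\chern(M),\chor(M))\in\Cc$. By Theorem \ref{t:KL}, the latter are in bijection with $\Cc$. Both maps commute with restriction to open subsets of $W$. The equations defining $\Cc$ are additive, so $\Cc$ is a subgroup.

If $n\leq2$, the links have dimension at most one. If $n\geq4$, their components are discs or spheres of dimension at least three, by Lemma \ref{l:links}. In both cases $H^2(L_w,\R)=0$ for all $w$, so $\Cc=H^2(\reg{W},\Z_G\times\R)$.

If $n=3$, consider the projection $\Cc\to H^2(\reg{W},\Z_G)$, $(c,h)\mapsto c$. Its kernel is $\{0\}\times\ker r$, which is $H^2(W,\R)$ by Lemma \ref{l:three}. Given $c$, the same lemma provides a class $h$ that restricts to $-\langle\psi(w),c\rangle$ on every $N_w$, and then $(c,h)\in\Cc$. So the projection is onto.
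\end{proof}

\begin{rem}
In \cite[Section 11]{Wolbert}, the surjectivity of $r$ is read from the Mayer--Vietoris sequence of $W$. That sequence continues with $H^3(W,\R)$, so a further argument is needed. It is supplied by the second paragraph of the proof of Lemma \ref{l:three}.
\end{rem}

We close with an example in the exceptional dimension.

\begin{ex}
Let $n=3$, let $W=\fg^*$ with any closed discrete set of points declared singular, and let $\psi$ be the identity. Then $H^2(W,\R)=0$. A symplectic toric stratified space over $\psi$ is therefore specified by an arbitrary choice of Chern vector $c_w\in\Z_G$ on a small sphere around each singularity $w$. Its horizontal class has period $-\langle w,c_w\rangle$ on that sphere.
\end{ex}

\end{document}
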